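\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand*{\themtheorem}{\Alph{mtheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Upper bounds, centers and cyclicity for PWHS]
{Upper bounds for the number of limit cycles and the center-focus problem for piecewise polynomial holomorphic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider piecewise polynomial holomorphic systems of arbitrary degrees $n^+\ge n^-$ separated by a straight line. We give an explicit upper bound for their number of crossing limit cycles that depends only on the degrees. It is polynomial in $n^+$ for each fixed $n^-$, and the limit cycles that cross the line twice obey a quadratic bound in all degrees. We also characterize, in all degrees, the centers at a common monodromic equilibrium point. When this point is a focus of each of the two smooth systems we obtain all its Lyapunov quantities in closed form. In this case we prove that the highest order of a weak focus is exactly $2n^++n^--2$, and that the highest cyclicity under perturbations that keep the equilibrium is exactly $2n^++n^--3$.
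\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's 16th problem asks for a bound, in terms of the degree, of the number of limit cycles of a planar polynomial system. For holomorphic systems $\dot z=F(z)$ the question is empty, because their periodic orbits are never isolated. It becomes a real question when two of them are joined along a line, see \cite{GoRS}. This leads to the piecewise polynomial holomorphic systems (PWHS)
\begin{equation}\label{sys}
\begin{cases}
\dot z=F^+(z), & \text{when } \Im(z)>0,\\
\dot z=F^-(z), & \text{when } \Im(z)<0,
\end{cases}
\end{equation}
where $F^\pm$ are complex polynomials of degrees at most $n^\pm$. The change $z\mapsto -z$ exchanges the half-planes, so we always assume that $n^+\ge n^-\ge1$.

Let $\Sigma$ be the real axis. A point $x\in\Sigma$ is a \emph{crossing point} if $\Im F^+(x)\Im F^-(x)>0$. In this paper periodic orbits are closed orbits that meet $\Sigma$, and do so only at crossing points. \emph{Limit cycles} are the isolated ones. We write $\LL_{n^+,n^-}\in\mathbb N\cup\{\infty\}$ for the supremum of the number of limit cycles of \eqref{sys}. Closed orbits with sliding are discussed at the end of Section \ref{sec:A}.

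These numbers were introduced by Gasull, Rond\'on and da Silva \cite{GRS}, who proved that $\LL_{n^+,n^-}\ge[(3n^+-1)/2]$ and $\LL_{1,1}\ge3$. They also computed five Lyapunov quantities and used them to obtain small limit cycles when $n^++n^-\le4$. More lower bounds are given in \cite{GRS2}.

Much less is known about upper bounds. For general piecewise linear systems Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN} obtained the bound $8$, and a preprint of Xu and Yu \cite{XY} lowers it to $3$. Rond\'on and da Silva \cite{RS} give bounds for some systems with anti-holomorphic pieces. For piecewise Hamiltonian systems there is a quadratic bound for the limit cycles made of two arcs, see the account in \cite{AN}. For smooth polynomial systems, the existence of a bound in each degree is the main result of the preprint \cite{O}. We know of no explicit upper bound for $\LL_{n^+,n^-}$ with $n^+\ge2$.

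Our goal is to give such a bound for all degrees, and to solve for all degrees the local problem studied in \cite{GRS}. The proofs rest on the following tools:
\begin{itemize}
\item The half-return maps of a polynomial holomorphic system preserve a rational $1$-form on $\Sigma$. This replaces all the computations in polar coordinates.
\item Disjoint closed curves can surround a finite set in few ways. This reduces all the limit cycles, however many times they cross $\Sigma$, to a linear number of systems of equations.
\item Khovanskii's version of Rolle's theorem \cite{Kh}, applied to all these systems at once.
\item L\"uroth's theorem, used as Christopher \cite{Ch} did for Li\'enard centers.
\item An inductive construction that inserts two very close equilibria near the origin and raises the order of a weak focus by three.
\end{itemize}

Our first result is the upper bound.

\begin{mtheorem}\label{thmA}
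Set $d=n^++n^-$. The number $N$ of crossing points of a periodic orbit of \eqref{sys} is even and at most $n^-+1$. For each such $N$, the system has at most $5\,(2^{N+1}d)^N$ limit cycles with $N$ crossing points. As a consequence,
\[
\LL_{n^+,n^-}\le 6\,\big(2^{\,n^-+2}\,(n^++n^-)\big)^{n^-+1}.
\]
In particular, at most $320\,d^2$ limit cycles cross $\Sigma$ twice, and $\LL_{n^+,n^-}\le320\,d^2$ when $n^-\le2$.
\end{mtheorem}

No hyperbolicity or smallness is assumed. The limit cycles found in \cite{GRS} cross $\Sigma$ twice, and so do all those that bifurcate from the periodic orbits of $\dot z=iz$. Hence averaging on this center cannot give more than $320\,d^2$ limit cycles, whatever its order.

The other two results concern the systems with a common monodromic equilibrium at the origin. After multiplying $F^\pm$ by positive constants, and reversing time if necessary, they satisfy
\begin{equation}\label{mono}
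F^\pm(z)=(i+\lambda^\pm)z+\mathcal O(z^2),\qquad \lambda^\pm\in\R.
\end{equation}
Let $\Pi$ be the return map on the positive half of $\Sigma$ near the origin. The origin is a \emph{center} if $\Pi(x)\equiv x$. It is a \emph{weak focus of order $k$} if $\Pi(x)-x=V_kx^k+\mathcal O(x^{k+1})$ with $V_k\ne0$. The coefficient $V_k$, defined when the previous ones vanish, is the $k$th \emph{Lyapunov quantity}. The first one is $V_1=e^{(\lambda^++\lambda^-)\pi}-1$.

\begin{mtheorem}\label{thmB}
Consider system \eqref{sys} satisfying \eqref{mono}, with $\lambda^+=-\lambda^-=\lambda$.
\begin{itemize}
\item[(a)] If $\lambda\ne0$, $j\ge1$ and $V_1=\dots=V_j=0$, then
\[
V_{j+1}=\frac{1+\lambda^2}{j}\Big(1-(-e^{\lambda\pi})^{j}\Big)\,
\Im\Res_{z=0}\frac1{z^{j}}\left(\frac1{F^-(z)}-\frac1{F^+(z)}\right).
\]
\item[(b)] The origin is a center if and only if one of the following conditions holds:
\begin{itemize}
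\item[(i)] the rational function $1/F^+-1/F^-$ is real on $\Sigma$;
\item[(ii)] $\lambda=0$ and there are $\phi,\psi^+,\psi^-\in\R(x)$ such that $\phi$ has a strict local extremum at $0$ and $\Im(1/F^\pm(x))=\psi^\pm(\phi(x))\,\phi'(x)$ on $\Sigma$.
\end{itemize}
\end{itemize}
\end{mtheorem}

Condition (i) includes the systems that are reversible with respect to $\Sigma$, but it is wider. For instance, take $p=(1+i)/2$ and
\[
F^+(z)=(i+1)z(1-z)(1-pz),\qquad F^-(z)=(i-1)z(1-pz).
\]
Then $1/F^+-1/F^-=1/(z(1-z))$, so the origin is a center.

By the \emph{cyclicity} of the origin we mean the largest number of limit cycles, counted with multiplicity, that bifurcate from it among the systems of degrees at most $n^\pm$ with $F^\pm(0)=0$. As in \cite{GRS}, $\LL^0_{n^+,n^-}\le\LL_{n^+,n^-}$ is the largest number of hyperbolic limit cycles that bifurcate from the origin when the perturbation may also create a sliding segment.

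\begin{mtheorem}\label{thmC}
Consider the systems \eqref{sys} satisfying \eqref{mono} with $\lambda^+\ne0$.
\begin{itemize}
\item[(a)] The origin is either a center or a weak focus of order at most $2n^++n^--2$. In both cases its cyclicity is at most $2n^++n^--3$.
\item[(b)] Both bounds are attained for all $n^+\ge n^-\ge1$, the second one with hyperbolic limit cycles. Moreover, $\LL^0_{n^+,n^-}\ge2n^++n^--2$.
\end{itemize}
\end{mtheorem}

For $(n^+,n^-)=(1,1),(2,1),(3,1),(2,2)$ the number $2n^++n^--2$ equals $1,3,5,4$. These are the values in \cite[Table 1]{GRS}. So the weak foci found there have the highest possible order for $\lambda^+\ne0$, and Theorem \ref{thmC} completes that table for all degrees.

We do not determine the growth of $\LL_{n^+,n^-}$. We do not claim that Theorem \ref{thmA} is sharp, and it does not decide whether there is a bound that is polynomial in both degrees. Theorem \ref{thmC} does not cover the case $\lambda^+=\lambda^-=0$. There we only characterize the centers and bound the number of small limit cycles by $320\,d^2$.

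Section \ref{sec:pre} contains the results on half-return maps and the counting result that we need. Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} contain the proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

\section{Preliminaries}\label{sec:pre}

\subsection{The half-return maps}
For $x\in\R$ we write
\[
v^\pm(x)=\Im F^\pm(x),\qquad
\rho^\pm(x)=-\Im\frac1{F^\pm(x)}=\frac{v^\pm(x)}{|F^\pm(x)|^2}.
\]
Thus $v^\pm$ are real polynomials of degrees at most $n^\pm$, and $\rho^\pm\in\R(x)$. The next lemma is a form of the classical fact that $\Im\int dz/F$ is a first integral of $\dot z=F(z)$.

\begin{lemma}\label{lem:half}
Let $f$ be the transition map of $\dot z=F^\pm(z)$ between two segments of $\Sigma$ on which $v^\pm\ne0$. Then $f$ is analytic and
\begin{equation}\label{inv}
\rho^\pm(f(x))\,f'(x)=\rho^\pm(x).
\end{equation}
In particular, the half-return maps satisfy $f'<0$.
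\end{lemma}

\begin{proof}
We drop the signs. By transversality $f(x)=\varphi_{t(x)}(x)$, where $\varphi$ is the flow and $t(x)$ is real and analytic. The flow is holomorphic in $z$ and $\partial_z\varphi_t(z)=F(\varphi_t(z))/F(z)$. Hence
\[
\frac{f'(x)}{F(f(x))}=\frac1{F(x)}+t'(x),
\]
and \eqref{inv} follows by taking imaginary parts. For a half-return map, $v$ has opposite signs at $x$ and $f(x)$.
\end{proof}

\subsection{Reduction to hyperbolic limit cycles}
The idea of translating one of the two fields in the next proof is taken from \cite{AN}.

\begin{lemma}\label{lem:hyp}
Suppose that \eqref{sys} has at least $L\in\mathbb N$ limit cycles with $N$ crossing points. Then some system of the same degrees, with $F^+F^-\ne0$ on $\Sigma$, has at least $L$ hyperbolic limit cycles with $N$ crossing points.
\end{lemma}

\begin{proof}
Replace $F^+(z)$ by $F^+(z-b)$, with $b$ real and small. Let $x_0$ be an upward crossing point of one of the $L$ cycles, and let $\Pi(x,b)$ be the return map near $(x_0,0)$. It is a composition of $N$ decreasing maps. Those of the upper half-plane have the form $f(x-b)+b$, with $b$-derivative $1-f'>0$. Each of them is followed by an odd number of decreasing maps. Therefore $\partial_b\Pi<0$.

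So the equation $\Pi(x,b)=x$ is locally equivalent to $b=\beta(x)$, with $\beta$ analytic and $\beta(x_0)=0$. The function $\beta$ is not constant, because the cycle is isolated. A fixed point is hyperbolic exactly when $\beta'(x)\ne0$. Thus, for small $b>0$, the two values $b$ and $-b$ give together two hyperbolic fixed points near $x_0$. Adding over the $L$ cycles, one of these two values gives at least $L$ hyperbolic limit cycles with $N$ crossing points. They persist when we add small complex constants to $F^\pm$ to remove their real zeros.
\end{proof}

\subsection{Counting solutions in disjoint boxes}
The next result follows Khovanskii's method \cite{Kh}. As in \cite{BS}, the ends of the auxiliary curves are counted on the faces of a polyhedron. We give the proof because we need the number of boxes to appear only in the lower order term.

Fix a real polynomial $Q$ of degree at most $q$ that is positive on $\R$. We say that an analytic map $g=(g_1,\dots,g_N):\R^N\to\R^N$ is of \emph{type} $(s,E)$, with $0\le s\le N$, if:
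\begin{itemize}
\item $g_1,\dots,g_{N-s}$ are polynomials, and the sum of their degrees is at most $E-Nq$;
\item for $j>N-s$ and all $k$, the function $Q(x_k)\,\partial g_j/\partial x_k$ is a polynomial of degree at most $q$.
\end{itemize}
A \emph{box} is a product of $N$ bounded open intervals. A solution of $g(x)=c$ is \emph{simple} if $\det Dg(x)\ne0$.

\begin{proposition}\label{prop:count}
Let $g$ be of type $(s,E)$ and let $u\ge\max\{2^sE/N,\,2N^2\}$. Let $B_1,\dots,B_T$ be pairwise disjoint boxes, and let $c^1,\dots,c^T\in\R^N$ have the same first $N-s$ coordinates. Then the total number of simple solutions of the systems
\[
g(x)=c^\tau,\quad x\in B_\tau,\qquad \tau=1,\dots,T,
\]
is at most $u^N+2sNTu^{N-1}$. In particular, it is at most $2u^N$ when $T=1$.
\end{proposition}

\begin{proof}
We use induction on $s$, for all $N$ at the same time. If $s=0$ we are counting distinct simple solutions of a single polynomial system. By B\'ezout's theorem and the inequality of the means, there are at most $(E/N)^N\le u^N$.

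Let $s\ge1$, fix a finite set $S$ of simple solutions and put $\hat g=(g_1,\dots,g_{N-1})$. Let $\hat c^\tau$ consist of the first $N-1$ coordinates of $c^\tau$. We add one small vector to all the $\hat c^\tau$. This only moves the points of $S$ slightly. By Sard's theorem we can do it so that $\hat c^\tau$ is a regular value of $\hat g$, and of its restriction to the affine hull of each face of $B_\tau$. Then
\[
C_\tau=\{x\in\overline{B_\tau}:\hat g(x)=\hat c^\tau\}
\]
is a finite disjoint union of smooth circles and arcs, and the arcs end at interior points of the facets.

Suppose that $N\ge2$. The restriction of $\hat g$ to the hyperplane of a facet is of type $(s-1,E)$ in $N-1$ variables, and $2^{s-1}E/(N-1)\le2^sE/N\le u$. By induction, each of the $2N$ facets contains at most $2u^{N-1}$ ends of arcs. This is also true for $N=1$, when the facets are points. So $C_\tau$ has at most $2Nu^{N-1}$ arcs.

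Now consider
\[
J(x)=Q(x_1)\cdots Q(x_N)\det Dg(x).
\]
Multiplying the $k$th column of $Dg$ by $Q(x_k)$ we see that $J$ is a polynomial of degree at most $E$. The cofactors of the last row of $Dg$ form a nowhere zero vector field tangent to $C_\tau$, and the derivative of $g_N$ along it is $\det Dg$.

Take a component of $C_\tau$ that contains $l\ge1$ points of $S$. It has $l$ disjoint open subarcs with both ends in $S$ if it is a circle, and $l-1$ if it is an arc. On each subarc, $g_N$ is not constant and takes the same value at both ends. Hence $J$ takes both signs on it. Choose a small $\eta$ that is a regular value of $J$ on all the curves $C_\tau$. Then each subarc contains a simple solution of
\[
(J,\hat g)(x)=(\eta,\hat c^\tau),\qquad x\in B_\tau.
\]
The map $(J,\hat g)$ is of type $(s-1,2E)$, and $\eta$ does not depend on $\tau$. The induction hypothesis applies with the same $u$ and gives
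\[
|S|\le u^N+2(s-1)NTu^{N-1}+2NTu^{N-1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

A periodic orbit is an oriented Jordan curve, and different periodic orbits are disjoint. Along $\Sigma$ we enter and leave the interior of the curve alternately. Therefore, at two of its crossing points that are consecutive on $\Sigma$ the orbit has opposite vertical directions, and both $v^+$ and $v^-$ vanish between them. It follows that $N$ is even and $N-1\le\deg v^-\le n^-$.

Fix $N$. By Lemma \ref{lem:hyp} we may assume that $F^+F^-\ne0$ on $\Sigma$, and it suffices to bound the size of a finite nonempty set $\Gamma$ of hyperbolic limit cycles with $N$ crossing points. The functions $\rho^\pm$ have analytic primitives $h^\pm$ on the whole of $\R$. Put $h_j=h^+$ for odd $j$ and $h_j=h^-$ for even $j$. Define $g:\R^N\to\R^N$ by
\[
g_j(x)=h_j(x_{j+1})-h_j(x_j),\qquad j=1,\dots,N,\qquad x_{N+1}=x_1.
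\]
With $Q=|F^+F^-|^2$ and $q=2d$, this map is of type $(N,2dN)$.

Let $x=(x_1,\dots,x_N)$ list the crossing points of a cycle of $\Gamma$ in the order in which they are visited, starting with an upward one. We call $x$ a \emph{crossing vector} of the cycle. Let $f_j$ be the half-return map from $x_j$ to $x_{j+1}$. By \eqref{inv}, the equation $Dg(x)\xi=0$ reads $\xi_{j+1}=f_j'(x_j)\xi_j$ for all $j$. The product of the $f_j'(x_j)$ is the multiplier of the cycle, which is not $1$. Hence
\begin{equation}\label{simple}
\det Dg(x)\ne0.
\end{equation}

The value $g(x)$ depends on the cycle, because $\int dz/F^\pm$ is multivalued. The next lemma controls this dependence.

\begin{lemma}\label{lem:boxes}
There are $T\le4d$ pairwise disjoint boxes $B_\tau$ and vectors $c^\tau\in\R^N$ such that each cycle of $\Gamma$ has a crossing vector $x$ with $x\in B_\tau$ and $g(x)=c^\tau$ for some $\tau$.
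\end{lemma}

\begin{proof}
Let $Z$ consist of the complex zeros of $F^+F^-$ and the real zeros of $v^+v^-$. Since there are crossing points, $v^+v^-\not\equiv0$ and $|Z|\le2d$. Every cycle surrounds a nonempty subset of $Z$, and any two of these subsets are nested or disjoint. A family of nonempty subsets with this property has at most $2|Z|-1$ members. We put two cycles of $\Gamma$ in the same class when they surround the same subset. So there are $T\le4d$ classes.

The cycles of one class are nested. Suppose that the class has more than one cycle. Let $\gamma$ be the innermost one, let $\gamma'$ be another one, and let $\mathcal A$ be the closed annulus between them. It contains no point of $Z$. A component of $\Sigma\cap\mathcal A$ cannot have both ends on the same cycle, since it would then contain a zero of $v^+$. Hence $\Sigma\cap\mathcal A$ consists of $N$ disjoint segments that join $\gamma$ to $\gamma'$. They cut $\mathcal A$ into $N$ quadrilaterals, each contained in a closed half-plane and bounded by two segments, an arc of $\gamma$ and an arc of $\gamma'$.

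Fix a crossing vector $x$ of $\gamma$, and let $x'_j\in\gamma'$ be the other end of the segment through $x_j$. On each segment $v^\pm$ keep their sign, so the two arcs of a quadrilateral start on the same segment. Thus $x'$ is a crossing vector of $\gamma'$. By Cauchy's theorem, the integral of the corresponding form $dz/F^\pm$ over the boundary of the $j$th quadrilateral is zero. The contribution of each arc of orbit is real, being its flight time up to sign. The imaginary part of the identity is therefore
\[
h_j(x'_j)-h_j(x_j)=h_j(x'_{j+1})-h_j(x_{j+1}).
\]
So $g(x')=g(x)$, and we call this common value $c^\tau$.

Now take for $\gamma'$ the outermost cycle of the class, and call the segments $I_1,\dots,I_N$. All the crossing vectors that we have chosen for the class lie in $K_\tau=I_1\times\dots\times I_N$. If the class has only one cycle, $K_\tau$ is a point and we define $c^\tau$ as the value of $g$ there.

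We claim that the sets $K_\tau$ are pairwise disjoint. Otherwise the segments $I_1$ of two classes would meet, and one of them would contain an end of the other. A cycle of the second class would then meet the annulus of the first one, and so it would lie inside it. Such a cycle surrounds either no point of $Z$ or the same points as the first class. Both are impossible. It only remains to enlarge the compact sets $K_\tau$ to disjoint open boxes.
\end{proof}

We apply Proposition \ref{prop:count} with $s=N$, $E=2dN$ and $u=2^{N+1}d$. Note that $u\ge2N^2$ because $d\ge2$. Different cycles have different crossing vectors, so \eqref{simple} and Lemma \ref{lem:boxes} give
\[
|\Gamma|\le u^N+8dN^2u^{N-1}=\Big(1+\frac{4N^2}{2^N}\Big)u^N\le5\,(2^{N+1}d)^N,
\]
where we have used that $N^2\le2^N$ for even $N$. For $N=2$ the bound is $320\,d^2$, and $N=2$ is the only possibility when $n^-\le2$. Finally, the bound is multiplied by more than $6$ when $N$ increases by $2$. Hence its sum over the even $N\le n^-+1$ is at most $6\,(2^{n^-+2}d)^{n^-+1}$. \qed

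\medskip
\noindent\textbf{Remark.} With the Filippov convention \cite{Fi}, a closed orbit that meets $\Sigma$ at a point that is not a crossing point contains a zero of $v^+v^-$. Indeed, from a sliding point it slides, in forward or backward time, to an end of the sliding segment. So, if $v^+v^-\not\equiv0$, there are at most $d$ pairwise disjoint closed orbits of this kind.

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

Assume \eqref{mono}, for the moment with arbitrary $\lambda^\pm$. Write $F^\pm(z)=zG^\pm(z)$ and $\mu^\pm=e^{\lambda^\pm\pi}$. In polar coordinates the two systems are $dr/d\theta=r\Re G^\pm/\Im G^\pm$, which are analytic at $r=0$. So the half-return maps extend analytically to a full neighborhood of $0$, they depend analytically on the coefficients, and
\[
f^\pm(x)=-\mu^\pm x+\mathcal O(x^2),\qquad \Pi=f^-\circ f^+.
\]
By analytic continuation, \eqref{inv} holds for all small $x\ne0$. We define the real rational functions
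\[
w^\pm(x)=x\rho^\pm(x)=-\Im\frac1{G^\pm(x)},\qquad
R(x)=\frac{\rho^+(x)}{\rho^-(x)}=\frac{w^+(x)}{w^-(x)}.
\]
Note that $w^\pm(0)=1/(1+(\lambda^\pm)^2)>0$. As displacement function we use
\begin{equation}\label{disp}
D(x)=\int_x^{\Pi(x)}\rho^-(\xi)\,d\xi=\int_1^{\Pi(x)/x}\frac{w^-(xt)}{t}\,dt
=\Big(\frac{\Pi(x)}x-1\Big)U(x).
\end{equation}
Here $U$ is analytic and positive near $0$, and $U(0)=w^-(0)$ when $V_1=0$.

\begin{proposition}\label{prop:key}
For all small $x$,
\begin{equation}\label{key}
xD'(x)=\frac{w^-(x)}{R(f^+(x))}\,\Big(R(x)-R(f^+(x))\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $y=f^+(x)$. Applying \eqref{inv} twice,
\[
\rho^-(\Pi(x))\,\Pi'(x)=\rho^-(y)\,(f^+)'(x)=\rho^-(y)\frac{\rho^+(x)}{\rho^+(y)}=\rho^-(x)\frac{R(x)}{R(y)}.
\]
Subtract $\rho^-(x)$ and multiply by $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Now $\lambda^+=-\lambda^-=\lambda$, so $D(0)=0$ and $R(0)=1$. Expand
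\[
w^+(x)-w^-(x)=\sum_{j\ge1}e_jx^j,\qquad
e_j=\Im\Res_{z=0}\frac1{z^{j}}\left(\frac1{F^-(z)}-\frac1{F^+(z)}\right).
\]
If $e_1=\dots=e_{j-1}=0$, then $R(x)=1+(1+\lambda^2)e_jx^j+\mathcal O(x^{j+1})$. From \eqref{key} and \eqref{disp},
\begin{equation}\label{lyap}
\Pi(x)-x=\frac{1+\lambda^2}{j}\big(1-(-\mu^+)^j\big)\,e_j\,x^{j+1}+\mathcal O(x^{j+2}).
\end{equation}
For $\lambda\ne0$ the factor $1-(-\mu^+)^j$ never vanishes. By induction, $V_2=\dots=V_j=0$ is then equivalent to $e_1=\dots=e_{j-1}=0$. This proves (a).

By \eqref{key}, the origin is a center if and only if $R\circ f^+=R$. Condition (i) says that $R\equiv1$, so it is sufficient.

Suppose that the origin is a center and $R\not\equiv1$. Applying \eqref{lyap} to the first nonzero $e_j$ we get $\lambda=0$. The functions $S\in\R(x)$ with $S\circ f^+=S$ form a field that contains the nonconstant function $R$. By L\"uroth's theorem this field is $\R(\phi)$ for some $\phi\in\R(x)$. After composing $\phi$ with a M\"obius map we may assume that $\phi(0)=0$. Since $\phi\circ f^+=\phi$ and $(f^+)'(0)=-1$, this zero has even order, so it is a strict extremum. We also have $\phi'(f^+)(f^+)'=\phi'$. Together with \eqref{inv}, this shows that $\rho^+/\phi'\in\R(\phi)$. Then $\rho^-/\phi'=\rho^+/(R\phi')\in\R(\phi)$ too, and (ii) holds.

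Conversely, assume (ii). In a suitable analytic coordinate $t$ at $0$ we have $\phi=\phi(0)\pm t^{2l}$. The involution $\sigma$ given by $t\mapsto-t$ preserves $\phi$. Hence it preserves both forms $\rho^\pm dx$, and also $R$. The map $\chi=\sigma\circ f^+$ preserves $\rho^+dx$ and $\chi'(0)=1$. If we had $\chi(x)=x+cx^k+\cdots$ with $c\ne0$ and $k\ge2$, then
\[
1=\frac{\rho^+(\chi(x))\,\chi'(x)}{\rho^+(x)}=1+(k-1)c\,x^{k-1}+\cdots,
\]
which is absurd. So $f^+=\sigma$ and $R\circ f^+=R$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{sec:C}

We keep the notation of Section \ref{sec:B} and set
\[
a=n^+-1,\qquad b=n^--1,\qquad M=2a+b=2n^++n^--3.
\]

\subsection{The upper bounds}
For real $x$ we have $R(x)-R(0)=P(x)/S(x)$, where
\[
P=\Im(G^+)\,|G^-|^2-R(0)\Im(G^-)\,|G^+|^2,\qquad S=\Im(G^-)\,|G^+|^2.
\]
Here $S(0)>0$, $P(0)=0$ and $\deg P\le M$, because $a\ge b$.

If $V_1\ne0$, the origin has order $1$. If $V_1=0$, then either $P\equiv0$ and the origin is a center, or $R-1$ vanishes at $0$ with some order $j\le M$. In the last case, by \eqref{lyap}, the origin is a weak focus of order $j+1\le M+1$.

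Consider now any nearby system with $F^\pm(0)=0$, normalized as in \eqref{mono}, and write $P=\sum_{j=1}^Mp_jx^j$. Then
\[
R(x)-R(f^+(x))=\sum_{j=1}^Mp_j\left(\frac{x^j}{S(x)}-\frac{f^+(x)^j}{S(f^+(x))}\right)=\sum_{j=1}^Mp_j\,x^ju_j(x).
\]
The functions $u_j$ are analytic in $x$ and in the coefficients, and $u_j(0)=(1-(-\mu^+)^j)/S(0)\ne0$. So for each $l\le M$ the Wronskian of $u_1,xu_2,\dots,x^{l-1}u_l$ is nonzero at $x=0$. Hence $u_1,xu_2,\dots,x^{M-1}u_M$ form an extended complete Chebyshev system on an interval $(-\delta,\delta)$, the same for all nearby systems.

If $P\not\equiv0$, it follows from \eqref{key} that $D'$ has at most $M-1$ zeros in $(0,\delta)$. By Rolle's theorem $D$ has at most $M$, counting multiplicities in both cases. If $P\equiv0$, then $D$ is constant and has no isolated zeros. All the periodic orbits near the origin turn once around it, since $\dot\theta>0$. This proves statement (a).

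\subsection{Weak foci of maximal order}
In this subsection $a\ge b\ge0$ and $a\ge1$, so that $M\ge2$. Let $G$ and $H$ be complex polynomials of degrees at most $a$ and $b$ with $G(0)H(0)\ne0$. We write
\[
\frac1{G(x)}-\frac1{H(x)}=\sum_{j\ge0}c_jx^j,\qquad
\Phi(G,H)=(c_0,\Im c_1,\dots,\Im c_{M-1})\in\C\times\R^{M-1}.
\]
We say that $(G,H)$ is an \emph{extremal pair} of degrees $(a,b)$ if:
\begin{itemize}
\item[(E1)] $\Phi(G,H)=0$, and $\Phi$ is a real submersion at $(G,H)$;
\item[(E2)] $c_1\ne0$ and $\Im c_M\ne0$;
\item[(E3)] $G(0)$ is neither real nor purely imaginary.
\end{itemize}
We denote by $\overline H$ the polynomial with conjugate coefficients. On $\R$, the functions $1/H$ and $1/(-\overline H)$ have the same imaginary part and opposite real parts.

\begin{lemma}\label{lem:base}
There are extremal pairs of degrees $(a,0)$ for all $a\ge1$, and of degrees $(1,1)$.
\end{lemma}

\begin{proof}
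Let $W(x)=\prod(1-x/\zeta)$, where $\zeta$ runs over the $a$ roots of $1+x^{2a}$ in the upper half-plane. This is a Butterworth polynomial, up to a rotation of the variable. It satisfies $W\overline W=1+x^{2a}$ and $\Im W'(0)>0$. For $\omega\ne-i$ one has
\[
\Im\frac1{i+\omega}=-\frac12+\frac{|\omega|^2-1}{2|i+\omega|^2}.
\]
So $G=i+W$ and $H=i+1$ satisfy, for real $x$,
\[
\Im\Big(\frac1G-\frac1H\Big)=\frac{|W|^2-1}{2|G|^2}=\frac{x^{2a}}{2|G|^2}.
\]
This gives $\Phi(G,H)=0$, (E2) and (E3).

Replace $W$ by $W+txC$, with $\deg C<a$. This keeps $c_0=0$. Modulo $x^{2a}$, the derivative of $\Im(1/G-1/H)$ at $t=0$ is $x\Re(C\overline W)/|G|^2$. If $\Re(C\overline W)\equiv0$ then $W$ divides $C$, because $W$ and $\overline W$ are coprime, and so $C=0$. By dimension, $C\mapsto\Re(C\overline W)$ is onto the real polynomials of degree less than $2a$. Thus $\Im c_1,\dots,\Im c_{2a-1}$ vary freely to first order, with $c_0$ fixed. Since $c_0$ can be moved with $H$, (E1) holds.

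For degrees $(1,1)$ we have $M=3$. Write $1/G=\alpha/(1-px)$ and $1/H=\alpha'/(1-qx)$, so that $c_0=\alpha-\alpha'$. When $\alpha=\alpha'$,
\[
c_1=\alpha(p-q),\qquad c_2=c_1(p+q),\qquad c_3=\alpha(p^3-q^3).
\]
Take $\alpha=\alpha'=1+i$ and $p=-q=1-i$. Then $c_1=4$, $c_2=0$ and $c_3=-8i$. Moreover, $(p,q)\mapsto(c_1,c_2)$ is a local diffeomorphism of $\C^2$ at this point. The three conditions follow.
\end{proof}

\begin{proposition}\label{prop:step}
If there is an extremal pair of degrees $(a,b)$, then there is one of degrees $(a+1,b+1)$.
\end{proposition}

\begin{proof}
For the given pair put $\alpha=1/G(0)=1/H(0)$ and $\kappa=\Im c_M\ne0$. Since $M\ge2$, the number $c_1$ is real and nonzero. By (E1), the pair belongs to a real analytic family $(G_s,H_s)$ with $\Phi(G_s,H_s)=s$, for $s$ near $0$ in $\C\times\R^{M-1}$. Write $A=1/G_s$ and $B=1/H_s$. We add one small zero to each polynomial:
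\[
\widetilde G=(x-\zeta)G_s,\qquad \widetilde H=(x-\zeta')H_s.
\]
We will choose $s,\zeta,\zeta'$ so that $(\widetilde G,-\overline{\widetilde H})$ is extremal. For this pair $M$ becomes $M+3$, and the real components of $\Phi$ are
\begin{equation}\label{comp}
\Re\Big(\frac1{\widetilde G}+\frac1{\widetilde H}\Big)(0)
\quad\text{and the coefficients of } x^0,\dots,x^{M+2}\text{ in }\ \Im\Big(\frac1{\widetilde G}-\frac1{\widetilde H}\Big).
\end{equation}

\emph{Rescaling.} Define $k_j=k_j(s,\zeta)$ by $A(x)-B(x)=k_0+(x-\zeta)\sum_{j\ge1}k_jx^{j-1}$. Then
\begin{equation}\label{split}
\frac1{\widetilde G}-\frac1{\widetilde H}
=\frac{k_0}{x-\zeta}-\frac{(\zeta'-\zeta)B(x)}{(x-\zeta)(x-\zeta')}+\sum_{j\ge1}k_jx^{j-1}.
\end{equation}
For $\zeta=0$ the map $s\mapsto(k_0,\Im k_1,\dots,\Im k_{M-1})$ is the identity. So, for small $\zeta$, we can use these quantities as parameters instead of $s$. We introduce new parameters $\sigma_0,\eta\in\C$ and $\sigma_1,\dots,\sigma_{M-1},\tau,\e\in\R$, with $\tau$ and $\e$ small, by
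\[
\gamma=\frac{\alpha}{\tau+i},\quad \zeta=\e\gamma,\quad \zeta'=\zeta+\e^{M+1}\eta,\quad
k_0=\e^M\sigma_0,\quad \Im k_j=\e^{M-j}\sigma_j\ \ (1\le j<M).
\]
By (E3), $\gamma\notin\R$. For real $\xi$ near $0$ consider
\[
\Psi(\xi)=\e^{1-M}\Im\Big(\frac1{\widetilde G}-\frac1{\widetilde H}\Big)(\e\xi),\qquad
\Theta=\e\Re\Big(\frac1{\widetilde G}+\frac1{\widetilde H}\Big)(0).
\]
Both extend analytically to $\e=0$, where $s=0$. There $\Theta=-2\Re(\alpha/\gamma)=-2\tau$ and, by \eqref{split},
\begin{equation}\label{limit}
\Psi(\xi)=\Im\left(\frac{\sigma_0}{\xi-\gamma}-\frac{\alpha\eta}{(\xi-\gamma)^2}\right)
+\sum_{j=1}^{M-1}\sigma_j\xi^{j-1}+\kappa\,\xi^{M-1}.
\end{equation}

\emph{Condition} (E1). The right-hand side of \eqref{limit} is the general partial fraction expansion of $p(\xi)/|\xi-\gamma|^4$, where $p$ is a real polynomial of degree $M+3$ with leading coefficient $\kappa$. Hence $(\sigma,\eta)\mapsto p$ is an affine bijection from $\R^{M+3}$ onto these polynomials. Since $\gamma\ne0$, the Taylor coefficients of $\Psi$ of orders $0,\dots,M+2$ are also an invertible affine function of $(\sigma,\eta)$. They vanish exactly when $p=\kappa\,\xi^{M+3}$.

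So at $\e=0$ the $M+4$ equations
\[
\Theta=0,\qquad \Psi(\xi)=\mathcal O(\xi^{M+3})
\]
have a solution $(\sigma,\eta,\tau)$ with $\tau=0$. Their Jacobian matrix at it is block triangular and invertible. By the Implicit Function Theorem this solution persists for small $\e>0$, with invertible Jacobian matrix. Up to powers of $\e$, the equations say that the quantities \eqref{comp} vanish. This proves (E1) for the new pair.

\emph{Conditions} (E2) \emph{and} (E3). Let $\e\to0$ along this solution, so that $\gamma\to-i\alpha$. The coefficient of $\xi^{M+3}$ in $\Psi$ tends to $\kappa/|\alpha|^4\ne0$. The coefficient $\tilde c_1$ of the new pair satisfies
\[
\e^2\Re\tilde c_1=\e^2\Re\Big(\frac1{\widetilde G}+\frac1{\widetilde H}\Big)'(0)\longrightarrow
-2\Re\frac{\alpha}{(-i\alpha)^2}=2\Re\frac1\alpha\ne0.
\]
This gives (E2). Next, $\e/\widetilde G(0)\to-i$, so $\widetilde G(0)$ is not real. Finally, by $\Theta=0$ and \eqref{split},
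\[
2\Re\frac1{\widetilde G(0)}=\Re\Big(\frac1{\widetilde G}-\frac1{\widetilde H}\Big)(0)
=\Re k_1+\mathcal O(\e^{M-1})\longrightarrow c_1\ne0.
\]
So $\widetilde G(0)$ is not purely imaginary, and (E3) holds.
\end{proof}

Starting from degrees $(a-b,0)$ if $a>b$, and from $(1,1)$ if $a=b$, we obtain extremal pairs for all $a\ge b\ge0$ with $a\ge1$.

\subsection{Proof of statement (b)}
If $n^+=n^-=1$, then $M=0$ and any system with $V_1\ne0$ attains both bounds. Otherwise take an extremal pair $(G,H)$ of degrees $(a,b)$. Changing the sign of both polynomials if necessary, $G(0)=H(0)$ is a positive multiple of $i+\lambda$, and $\lambda\ne0$ by (E3). Put
\[
F^+(z)=zG(z),\qquad F^-(z)=-z\overline H(z).
\]
Up to a common positive factor, this system satisfies \eqref{mono} with $\lambda^+=-\lambda^-=\lambda$. Its numbers $e_j$ are positive multiples of $-\Im c_j$. By \eqref{lyap}, the origin is a weak focus of order $M+1=2n^++n^--2$.

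By (E1) we can perturb the pair so that $c_0$ stays zero and $\Im c_1,\dots,\Im c_{M-1}$ take any small values. We make $\Im c_{M-1},\dots,\Im c_1$ nonzero in this order, each one much smaller than the previous ones. At each step we choose the sign so that the first nonzero Lyapunov quantity changes sign, which is possible by \eqref{lyap}. Each step keeps the sign changes of $D$ already obtained and creates a new one closer to $0$. A last small change of $\lambda^+$ makes $V_1\ne0$ and creates one more. So $D$ has $M$ positive zeros, as small as we want. By statement (a) they are simple. They give $M=2n^++n^--3$ hyperbolic limit cycles.

It remains to add one limit cycle by opening a sliding segment, as in \cite{FPT,GRS}. Take the system just obtained, which has $V_1=\mu^+\mu^--1\ne0$, and replace $F^+(z)$ by $F^+(z-\beta)$ with $\beta$ real and small. The $M$ hyperbolic limit cycles persist. By the Implicit Function Theorem, the equation $f^-\big(f^+(x-\beta)+\beta\big)=x$ has a simple solution near $0$, and it satisfies
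\[
x=\frac{\mu^-(1+\mu^+)}{V_1}\,\beta+\mathcal O(\beta^2),\qquad
x-\beta=\frac{1+\mu^-}{V_1}\,\beta+\mathcal O(\beta^2).
\]
Choose $\beta$ with the sign of $V_1$, so that $x>\max\{0,\beta\}$. The point $y=f^+(x-\beta)+\beta$ satisfies $y<\beta$. It also satisfies $y<0$, because $f^-(y)=x>0$. Hence $x$ and $y$ are crossing points, and the orbit through them is one more hyperbolic limit cycle. Therefore $\LL^0_{n^+,n^-}\ge M+1=2n^++n^--2$. \qed

\begin{thebibliography}{99}

\bibitem{AN} L. Ascoli and D. D. Novaes.
Growth estimate for the number of crossing limit cycles in planar piecewise polynomial vector fields. arXiv:2601.21865, 2026.

\bibitem{BS} F. Bihan and F. Sottile.
New fewnomial upper bounds from Gale dual polynomial systems. \emph{Mosc. Math. J.}, 7:387--407, 2007.

\bibitem{CFN} V. Carmona, F. Fern\'andez-S\'anchez, and D. D. Novaes.
Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line. \emph{Appl. Math. Lett.}, 137:108501, 2023.

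\bibitem{Ch} C. Christopher.
An algebraic approach to the classification of centers in polynomial Li\'enard systems. \emph{J. Math. Anal. Appl.}, 229:319--329, 1999.

\bibitem{Fi} A. F. Filippov.
\emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, Dordrecht, 1988.

\bibitem{FPT} E. Freire, E. Ponce, and F. Torres.
Canonical discontinuous planar piecewise linear systems. \emph{SIAM J. Appl. Dyn. Syst.}, 11:181--211, 2012.

\bibitem{GRS} A. Gasull, G. Rond\'on, and P. R. da Silva.
On the number of limit cycles for piecewise polynomial holomorphic systems. arXiv:2312.01452, 2023.

\bibitem{GRS2} A. Gasull, G. Rond\'on, and P. R. da Silva.
Simultaneous bifurcation of limit cycles for piecewise holomorphic systems. arXiv:2501.06674, 2025.

\bibitem{GoRS} L. F. S. Gouveia, G. Rond\'on, and P. R. da Silva.
Piecewise holomorphic systems. \emph{J. Differential Equations}, 332:440--472, 2022.

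\bibitem{Kh} A. G. Khovanskii.
\emph{Fewnomials}. Transl. Math. Monogr. 88, Amer. Math. Soc., Providence, 1991.

\bibitem{O} OpenAI.
Uniform bounds for planar polynomial limit cycles. Preprint, github.com/openai/math, 2026.

\bibitem{RS} G. Rond\'on and P. R. da Silva.
Complex potentials and holomorphic differential equations. arXiv:2601.03404, 2026.

\bibitem{XY} Z. Xu and J. Yu.
A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line. arXiv:2610.39490, 2026.

\end{thebibliography}

\end{document}
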